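\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\bF}{\overline{F}}
\newcommand{\bT}{\overline{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lIFR}[1]{\leq_{#1\text{-}\mathrm{IFR}}}
\newcommand{\lIFRA}[1]{\leq_{#1\text{-}\mathrm{IFRA}}}

\title{Iterated failure rate ordering of parallel and\\ $k$-out-of-$n$ systems of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arab, Hadjikyriakou and Oliveira showed that a parallel system of two identical exponential components ages faster than a heterogeneous one in the $s$-IFR order, for every integer $s\geq1$. We prove this for any number of components and for every order statistic, and we find the exact range of real values of the iteration parameter. Apart from trivial cases, the ordering holds if and only if $s=1$ or $s\geq2$. The main tool is a hereditary property: a lifetime passes all its $1$-IFR upper bounds on to the $2$-IFR order if and only if its mean residual life is convex. We also decide, for every integer $s$, which pairs of heterogeneous two-component parallel systems are comparable. For large $s$ they are always ordered, in the direction opposite to the one suggested by a conjecture of Kochar and Xu.
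\end{abstract}

\section{Introduction}
A basic question in reliability theory is which of two systems ages faster, irrespective of the time scale on which each one operates. The usual way to make this precise is the convex transform order of van Zwet~\cite{VZ}, also called the increasing failure rate (IFR) order. A weaker relation is the star, or IFRA, order. Accounts of both are given by Barlow and Proschan~\cite{BP} and Shaked and Shanthikumar~\cite{SS}.

\medskip

Further comparisons arise when a lifetime is repeatedly replaced by its equilibrium distribution, as proposed by Averous and Meste~\cite{AM} and Fagiuoli and Pellerey~\cite{FP}. The $s$th term of this iteration describes the moment of order $s-1$ of the residual lifetime. Applying the transform orders to it gives the $s$-IFR and $s$-IFRA orders of Nanda et al.~\cite{NHAG}, which Arab and Oliveira~\cite{AO} studied within the Gamma and Weibull families. The iterated distributions make sense for non-integer $s$ too, where they are the fractional equilibrium distributions considered by Di Crescenzo and Meoli~\cite{DM}.

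\medskip

Kochar and Xu~\cite{KX} proved that a parallel system of $n$ independent and identical exponential components is smaller, in the $1$-IFR order, than one whose components have arbitrary hazard rates. Yu~\cite{Yu} obtained the $1$-IFRA comparison for all order statistics, that is, for all $k$-out-of-$n$ systems. Arab, Hadjikyriakou and Oliveira~\cite{AHO} showed that the $1$-IFR order does not imply the $2$-IFR order, so higher iterates need an argument of their own. By counting roots of sums of exponentials, they extended the theorem of Kochar and Xu to every integer $s$ when $n=2$, and noted that larger systems were not covered. Kochar and Xu had also conjectured that two heterogeneous parallel systems are ordered when their hazard rates are ordered by majorization. A numerical counter-example for $s=2$ appears in \cite{AHO}, and the original conjecture, for $s=1$, was disproved in \cite{AHO2,AHO3}.

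\medskip

In this paper we remove the restriction to two components. Our main result, Theorem~\ref{thm:main}, concerns the $k$th order statistics, $2\leq k\leq n$, of a homogeneous and a heterogeneous exponential sample. They satisfy $X_{k:n}\lIFR{s}Y_{k:n}$ for $s=1$ and for every real $s\geq2$. For $1<s<2$ they are never comparable, even in the $s$-IFRA order. Instead of counting roots, we identify when the ordering is inherited under iteration. This turns out to depend on a convexity property of only one of the two lifetimes, and the homogeneous system has that property. For parallel systems the iteration starts from the theorem of Kochar and Xu. For $k<n$ the star ordering of \cite{Yu} is too weak a starting point, so a proof of the $1$-IFR comparison is included as an auxiliary step.

\medskip

Section~2 fixes the notation and quotes the tools we need. Section~3 contains the hereditary properties. Section~4 supplies the starting point for $k<n$, and is not needed for parallel systems. The main theorem is proved in Section~5. In Section~6 we classify the comparable pairs of heterogeneous parallel systems with two components.

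\section{Preliminaries}
We write $f_X$, $F_X$ and $\bF_X$ for the density, distribution function and tail of $X$. The words increasing and decreasing are used in the weak sense. Let $\cR$ be the class of positive random variables whose density is positive and continuously differentiable on $(0,\infty)$, with $f_X(x)+|f_X'(x)|=O(e^{-\varepsilon x})$ as $x\to\infty$, for some $\varepsilon>0$. Order statistics of independent exponential variables belong to $\cR$.

\begin{defn}
For $X\in\cR$ put $\bT_{X,1}=\bF_X$ and, for real $s>1$ and $x\geq0$,
\begin{equation}\label{eq:T}
\bT_{X,s}(x)=\frac{\dE(X-x)_+^{s-1}}{\dE X^{s-1}}=\frac{s-1}{\dE X^{s-1}}\int_0^\infty t^{s-2}\,\bF_X(x+t)\,dt.
\end{equation}
We denote by $X^{[s]}$ a variable with tail $\bT_{X,s}$, and by $r_{X,s}=-\bT_{X,s}'/\bT_{X,s}$ its failure rate.
\end{defn}

For integer $s$ these are the iterated distributions used in \cite{AHO,AO}, and $1/r_{X,2}$ is the mean residual life of $X$. For $x>0$ we may differentiate \eqref{eq:T} twice under the integral sign, so $X^{[s]}\in\cR$. By Fubini's theorem and the Beta integral,
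\begin{equation}\label{eq:semi}
\bigl(X^{[s]}\bigr)^{[1+\alpha]}\stackrel{d}{=}X^{[s+\alpha]},\qquad \alpha>0.
\end{equation}
If $\bF_X(x)=\sum_ja_je^{-\gamma_jx}$, then $\bT_{X,s}(x)$ is proportional to $\sum_ja_j\gamma_j^{1-s}e^{-\gamma_jx}$.

\begin{defn}
Let $X,Y\in\cR$, $s\geq1$ and $c_s=\bT_{Y,s}^{-1}\circ\bT_{X,s}$. We write $X\lIFR{s}Y$ if $c_s$ is convex, and $X\lIFRA{s}Y$ if $c_s(x)/x$ is increasing.
\end{defn}

The first relation implies the second. Both are transitive, and neither is affected by rescaling $X$ or $Y$. Note also that $Y\stackrel{d}{=}c_1(X)$. We shall test the convexity of $c_s$ through the function
\[
\kappa_{X,s}=\frac{\bT_{X,s}\,\bT_{X,s}''}{(\bT_{X,s}')^2}=1+\Bigl(\frac1{r_{X,s}}\Bigr)',
\]
which is increasing exactly when $1/r_{X,s}$ is convex.

\begin{lem}\label{lem:kappa}
For $X,Y\in\cR$ and $x>0$, $c_s''(x)$ has the sign of $\kappa_{Y,s}(c_s(x))-\kappa_{X,s}(x)$. Hence $X\lIFR{s}Y$ if and only if $\kappa_{X,s}(x)\leq\kappa_{Y,s}(y)$ whenever $\bT_{X,s}(x)=\bT_{Y,s}(y)$.
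\end{lem}
\begin{proof}
We have $c_s'=r_{X,s}/(r_{Y,s}\circ c_s)$. Logarithmic differentiation gives $c_s''=c_s'\,r_{X,s}\,(\kappa_{Y,s}\circ c_s-\kappa_{X,s})$.
\end{proof}

We next quote three known results. Here and below, $e_j$ is the $j$th elementary symmetric polynomial in $n$ variables.

\begin{thm}[Theorem~3.1 in Kochar and Xu~\cite{KX}]\label{thm:KX}
Let $X_1,\dots,X_n$ be independent exponential variables with a common hazard rate, and let $Y_1,\dots,Y_n$ be independent exponential variables with arbitrary hazard rates. Then $\max_iX_i\lIFR{1}\max_iY_i$.
\end{thm}

\begin{thm}[Marcus and Lopes~\cite{ML}]\label{thm:ML}
For $1\leq j\leq n$, the function $e_j^{1/j}$ is concave on $(0,\infty)^n$.
\end{thm}

\begin{thm}[Descartes' rule; P\'olya and Szeg\H{o}~\cite{PS}, Part~V, Problem~77]\label{thm:zeros}
Let $\gamma_0<\dots<\gamma_l$ be real and let $a_0,\dots,a_l$ be real, not all zero. The number of real zeros of $\sum_ja_je^{-\gamma_jx}$, counted with multiplicity, is at most the number of sign changes in $a_0,\dots,a_l$.
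\end{thm}

\section{Hereditary properties of the $s$-IFR ordering}
We begin with two consequences of the $1$-IFR order. Part (b) below is the known fact that this order implies the DMRL order (see Kochar and Wiens~\cite{KW}, or Theorem~4.B.20 in \cite{SS}). For $s=2$, part (a) is the corresponding fact for the NBUE order.

\begin{lem}\label{lem:two}
Let $X,Y\in\cR$ with $X\lIFR{1}Y$. Then, for every $x>0$,
\begin{enumerate}
\item[(a)] $c_s(x)\geq c_1(x)$ for every real $s>1$;
\item[(b)] $\kappa_{Y,2}(c_1(x))\geq\kappa_{X,2}(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $\alpha=s-1$. As $c_1(t)/t$ is increasing, $c_1(t)-c_1(x)\geq c_1(t)(1-x/t)$ for $t>x$. Therefore
\[
\bT_{Y,s}(c_1(x))\geq\frac{\dE\bigl[c_1(X)^\alpha(1-x/X)_+^\alpha\bigr]}{\dE\, c_1(X)^\alpha}\geq\frac{\dE\bigl[X^\alpha(1-x/X)_+^\alpha\bigr]}{\dE X^\alpha}=\bT_{X,s}(x).
\]
The second step is Chebyshev's inequality for the increasing functions $(c_1(t)/t)^\alpha$ and $(1-x/t)_+^\alpha$, under the probability measure proportional to $t^\alpha f_X(t)\,dt$. Since $\bT_{Y,s}$ is strictly decreasing, (a) follows.

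(b) We have $f_Y(c_1(x))=f_X(x)/c_1'(x)$. A change of variable then gives
\[
\kappa_{Y,2}(c_1(x))=\frac{f_X(x)}{\bF_X(x)^2}\int_x^\infty\bF_X(t)\frac{c_1'(t)}{c_1'(x)}\,dt\geq\frac{f_X(x)}{\bF_X(x)^2}\int_x^\infty\bF_X(t)\,dt=\kappa_{X,2}(x).\qedhere
\]
\end{proof}

The $2$-IFR order asks for (b) with $c_2$ in place of $c_1$. The next theorem says exactly when this replacement is always possible.

\begin{thm}\label{thm:iff}
For $X\in\cR$ the following are equivalent.
\begin{enumerate}
\item[(i)] The mean residual life $1/r_{X,2}$ is convex.
\item[(ii)] Every $Y\in\cR$ with $X\lIFR{1}Y$ also satisfies $X\lIFR{2}Y$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i) and $X\lIFR{1}Y$. Given $x>0$, put $z=c_1^{-1}(c_2(x))$. By Lemma~\ref{lem:two}, $z\geq x$ and
\[
\kappa_{Y,2}(c_2(x))\geq\kappa_{X,2}(z)\geq\kappa_{X,2}(x).
\]
Lemma~\ref{lem:kappa} now gives $X\lIFR{2}Y$.

Conversely, assume (ii) and fix $x_0>0$. For $0<\delta<1$ define $c$ by $c(0)=0$ and $c'(x)=1-\delta(1-x/x_0)_+^2$. Then $Y=c(X)$ is in $\cR$ and $X\lIFR{1}Y$. As $\delta$ varies, $\vartheta=\dE Y/\dE X$ runs through an interval $(\vartheta_0,1)$. For $z\geq x_0$ we have
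\[
\bT_{Y,2}(c(z))=\bT_{X,2}(z)/\vartheta,\qquad\kappa_{Y,2}(c(z))=\kappa_{X,2}(z).
\]
So (ii) and Lemma~\ref{lem:kappa} give $\kappa_{X,2}(x)\leq\kappa_{X,2}(z)$ whenever $x_0\leq x<z$ and $\bT_{X,2}(z)/\bT_{X,2}(x)>\vartheta_0$. Any two points of $[x_0,\infty)$ are joined by finitely many such steps. As $x_0$ is arbitrary, $\kappa_{X,2}$ is increasing.
\end{proof}

To apply this repeatedly, we need the convexity assumption to be inherited as well.

\begin{lem}\label{lem:conv}
Let $X\in\cR$ and let $1/r_{X,1}$ be convex. Then $r_{X,1}$ is increasing and $1/r_{X,2}$ is convex.
\end{lem}
\begin{proof}
If $1/r_{X,1}$ had a positive derivative somewhere, it would grow at least linearly. Then $\bF_X$ would decay no faster than a power, which is impossible in $\cR$. So $r_{X,1}$ is increasing.

Let $X_t\in\cR$ have tail $\bF_X(t+x)/\bF_X(t)$, so that $\kappa_{X_t,j}(x)=\kappa_{X,j}(t+x)$ for $j=1,2$. Take $0<t<t'$. If $\bF_{X_t}(x)=\bF_{X_{t'}}(y)$, then $t+x<t'+y$. Since $\kappa_{X,1}$ is increasing, Lemma~\ref{lem:kappa} gives $X_t\lIFR{1}X_{t'}$. Applying Lemma~\ref{lem:two}(b) to this pair and letting $x\to0$, we get $\kappa_{X,2}(t)\leq\kappa_{X,2}(t')$.
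\end{proof}

Fractional steps need a different argument. For $0<\alpha<1$ the kernel $(t-x)_+^{\alpha-1}$ is not totally positive, so the usual variation diminishing argument is not available.

\begin{prop}\label{prop:frac}
Let $X,Y\in\cR$ with $X\lIFR{1}Y$. If $1/r_{X,1}$ is convex and $f_X$ is decreasing, then $X\lIFR{s}Y$ for every $s\in(1,2)$.
\end{prop}
\begin{proof}
Put $\alpha=s-1$. Fix $x>0$, and let $y=c_s(x)$ and $a=1/c_s'(x)$. The function $V(z)=\bT_{Y,s}(y+z)-\bT_{X,s}(x+az)$ satisfies $V(0)=V'(0)=0$. By Lemma~\ref{lem:kappa}, it is enough to prove that $V''(0)\geq0$. For $t\geq0$ define
\[
u(t)=\bF_Y(y+t),\qquad v(t)=\frac{a^\alpha\,\dE Y^\alpha}{\dE X^\alpha}\,\bF_X(x+at),\qquad H=u-v.
\]
By \eqref{eq:T}, $V^{(j)}(0)$ is a positive multiple of $\int_0^\infty t^{\alpha-1}H^{(j)}(t)\,dt$ for $j=0,1,2$. We integrate by parts $j$ times, choosing primitives that vanish at the origin. The boundary terms vanish, and the factors $1-\alpha$ and $2-\alpha$ that appear are positive. Thus we know that
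\begin{equation}\label{eq:known}
\int_0^\infty t^{\alpha-1}H(t)\,dt=0,\qquad\int_0^\infty t^{\alpha-2}\bigl(H(t)-H(0)\bigr)\,dt=0,
\end{equation}
and we must show that
\begin{equation}\label{eq:goal}
\int_0^\infty t^{\alpha-3}\bigl(H(t)-H(0)-tH'(0)\bigr)\,dt\geq0.
\end{equation}
We may assume that $I=\{t\geq0:H(t)<0\}$ is not empty, as otherwise $H\equiv0$ by \eqref{eq:known}.

\medskip\noindent\textit{Step 1. The shape of $H$.}
The function $g(t)=c_1^{-1}(y+t)$ is concave, and $g(0)\geq x$ by Lemma~\ref{lem:two}(a). So there is $\tau\in[0,\infty]$ such that $g(t)\geq x+at$ for $t\leq\tau$, while $g(t)<x+at$ and $g'(t)<a$ for $t>\tau$. Write
\[
\rho_u=-u'/u=r_{X,1}(g(t))\,g'(t),\qquad\rho_v=-v'/v=a\,r_{X,1}(x+at).
\]
Since $r_{X,1}$ is increasing by Lemma~\ref{lem:conv}, we have $\rho_u<\rho_v$ for $t>\tau$. For $t\leq\tau$, the three assumptions give, in turn,
\begin{equation}\label{eq:chain}
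\frac{uu''}{(u')^2}=\kappa_{Y,1}(y+t)\geq\kappa_{X,1}(g(t))\geq\kappa_{X,1}(x+at)=\frac{vv''}{(v')^2}\geq0.
\end{equation}
Hence $1/\rho_u-1/\rho_v$ is increasing up to $\tau$ and positive afterwards. It follows that $(\log(u/v))'=\rho_v-\rho_u$ stays nonnegative once it is nonnegative. Therefore $I$ is an interval, with endpoints $t_1<t_2\leq\infty$. For $t<t_1$ we have $u\geq v$ and $\rho_u>\rho_v$, so $H'(t)<0$. Moreover,
\begin{equation}\label{eq:P}
t\in I\ \text{ and }\ H'(t)<0\quad\Longrightarrow\quad H''(t)\geq0.
\end{equation}
Indeed, at such a point $u<v$ and $|u'|>|v'|$. So $\rho_u>\rho_v$, which forces $t\leq\tau$, and then \eqref{eq:chain} gives $u''\geq v''$.

\medskip\noindent\textit{Step 2. $H(0)<0$.}
Suppose that $H(0)\geq0$. By Step~1, $H\leq H(0)$ on $[0,t_2)$, with strict inequality on $I$. If $t_2=\infty$, this contradicts the second identity in \eqref{eq:known}. If $t_2<\infty$, then $H\geq0$ on $[t_2,\infty)$, and
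\begin{align*}
\int_0^\infty t^{\alpha-2}\bigl(H(t)-H(0)\bigr)\,dt&<\frac1{t_2}\int_0^{t_2}t^{\alpha-1}\bigl(H(t)-H(0)\bigr)\,dt+\frac1{t_2}\int_{t_2}^\infty t^{\alpha-1}H(t)\,dt\\
&\leq\frac1{t_2}\int_0^\infty t^{\alpha-1}H(t)\,dt.
\end{align*}
This again contradicts \eqref{eq:known}. So $H(0)<0$ and $I=[0,t_2)$.

\medskip\noindent\textit{Step 3. $H$ lies above its tangent at the origin.}
Put $\beta=\min(H'(0),0)$. By \eqref{eq:P}, $H'$ cannot fall below $\beta$ on $I$. So $H(t)\geq H(0)+\beta t$ on $I$. The same inequality holds for $t\geq t_2$, where the left side is nonnegative and the right side is negative. If $\beta=0$, then $H-H(0)$ is nonnegative and has a positive limit at infinity, contradicting \eqref{eq:known}. Therefore $\beta=H'(0)$, and the integrand in \eqref{eq:goal} is nonnegative.
\end{proof}

\begin{thm}\label{thm:hered}
Let $X,Y\in\cR$ with $X\lIFR{1}Y$. If $1/r_{X,1}$ is convex, then $X\lIFR{s}Y$ for every real $s\geq2$.
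\end{thm}
\begin{proof}
By \eqref{eq:semi}, Lemma~\ref{lem:conv}, Theorem~\ref{thm:iff} and induction, $1/r_{X,j}$ is convex and $X^{[j]}\lIFR{1}Y^{[j]}$ for every integer $j\geq1$. For $j\geq2$ the density of $X^{[j]}$ is proportional to $\bT_{X,j-1}$, so it is decreasing. Proposition~\ref{prop:frac}, applied to $X^{[j]}$ and $Y^{[j]}$, covers $j<s<j+1$.
\end{proof}

\section{The $1$-IFR ordering of exponential order statistics}
In this section and the next we use the following notation, for $1\leq k\leq n$:
\begin{equation}\label{eq:defs}
\begin{array}{l}
X_{k:n}\ \text{is the $k$th smallest of $n$ independent exponentials with hazard rate }1,\\
Y_{k:n}\ \text{is the $k$th smallest of $n$ independent exponentials with hazard rates }\lambda_1,\dots,\lambda_n>0.
\end{array}
\end{equation}
With $m=n-k+1$, these are lifetimes of $m$-out-of-$n$ systems, and $k=n$ gives parallel systems. The density of $X_{k:n}$ is $m\binom{n}{k-1}(1-e^{-x})^{k-1}e^{-mx}$.

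Theorem~\ref{thm:hered} takes $X_{k:n}\lIFR{1}Y_{k:n}$ as its input. For $k=n$ this is Theorem~\ref{thm:KX}, and we now verify it for every $k$. We first compare homogeneous systems, using the sign variation method of \cite{AO}.

\begin{prop}\label{prop:homog}
If $1\leq k'\leq k$ and $0\leq n'-k'\leq n-k$, then $X_{k:n}\lIFR{1}X_{k':n'}$.
\end{prop}
\begin{proof}
Write $X=X_{k:n}$, $Y=X_{k':n'}$ and $m'=n'-k'+1\leq m$. If $k=1$ both variables are exponential, so let $k\geq2$.

Suppose that $c_1^{-1}$ is not concave. Lowering a suitable chord slightly, we find $a>0$ and $b\neq0$ such that $\bF_Y(y)-\bF_X(ay+b)$ takes the signs ``$-,+,-$'' at three increasing points. This function tends to $0$ at $\pm\infty$. Hence $f_Y(y)-af_X(ay+b)$ takes the signs ``$+,-,+,-$'' at four increasing points. The last three lie in $J=(\max(0,-b/a),\infty)$, where we define
\[
P(y)=\log f_Y(y)-\log\bigl(af_X(ay+b)\bigr).
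\]
If the first point is not in $J$, then $b<0$ and $P$ tends to $+\infty$ at the left end of $J$. In either case $P$ takes the signs ``$+,-,+,-$'' on $J$. So $P'$ takes the signs ``$-,+,-$'', and $P''$ the signs ``$+,-$''. Now
\[
P'(y)=\frac{k'-1}{e^y-1}-\frac{a(k-1)}{e^{ay+b}-1}+am-m',
\]
and $P''$ has the sign of $k-1-(k'-1)\omega^2$, where
\[
\omega(y)=\frac{\sinh\frac{ay+b}2}{a\sinh\frac y2},\qquad2(\log\omega)'(y)=a\coth\frac{ay+b}2-\coth\frac y2.
\]
In particular $k'\geq2$. Recall that $a\coth(az)$ increases with $a$, for $z>0$. Each of the following cases gives a contradiction.
\begin{description}
\item[Case 1: $a\leq1$, $b<0$.] Here $\omega<1$, so $P''>0$.
\item[Case 2: $a\leq1$, $b>0$.] Here $\omega$ is decreasing, so $P''$ cannot pass from positive to negative.
\item[Case 3: $a>1$, $b<0$.] As $P'(\infty)=am-m'>0$, $P'$ takes the signs ``$-,+,-,+$'', and $P''$ the signs ``$+,-,+$''. This is impossible, because $\omega$ is increasing.
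\item[Case 4: $a>1$, $b>0$.] Now $P'(0^+)=+\infty$ and $P'(\infty)>0$, so $P'$ has at least four zeros. But $(e^y-1)(e^{ay+b}-1)P'(y)$ is a nonzero linear combination of $1,e^y,e^{ay},e^{(a+1)y}$. By Theorem~\ref{thm:zeros} it has at most three zeros.\qedhere
\end{description}
\end{proof}

For $p\in[0,1]^n$, let $N$ be a sum of independent Bernoulli variables with parameters $p_1,\dots,p_n$, and put
\[
\Phi(p)=\dP(N\geq k),\qquad L(p)=\dE(k-1-N)_+,\qquad U(p)=\dE(N-k+1)_+.
\]
As $U\geq\Phi$, the ratio $R=L/U$ is defined and continuous where $\Phi>0$. For $0<\eta<1$, let
\[
\Psi_\eta(R)=\frac{R-1}{1-\eta+R\eta},
\]
which is strictly increasing in $R\geq0$.

\begin{lem}\label{lem:bound}
Let $Y=Y_{k:n}$, $t>0$, $p_i=1-e^{-\lambda_it}$ and $\eta=F_Y(t)=\Phi(p)$. Then $f_Y'(t)/f_Y(t)^2\leq\Psi_\eta(R(p))$, with equality if all the $\lambda_i$ are equal.
\end{lem}
\begin{proof}
Regard $\Phi$ as a function of $h$, where $p_i=1-e^{-h_i}$. Let $\ell$ and $Q$ be its first and second differentials at $h=t\lambda$, so that $f_Y(t)=\ell(\lambda)$ and $f_Y'(t)=Q(\lambda,\lambda)$. For $A\subset\{1,\dots,n\}$ and $v\in\mathbb{R}^n$, put $\pi(A)=\prod_{i\in A}(1-p_i)\prod_{i\notin A}p_i$ and $v_A=\sum_{i\in A}v_i$. The derivative with respect to $h$ in the direction $v$ is
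\begin{equation}\label{eq:D}
D_v\pi(A)=-v_A\pi(A)+\sum_{j\notin A}v_j\pi(A\cup\{j\}).
\end{equation}
Since $\Phi=\sum_{|A|<m}\pi(A)$, we obtain $\ell(v)=\sum_{|A|=m}v_A\pi(A)$ and
\begin{equation}\label{eq:Q}
Q(v,v)=-\sum_{|A|=m}v_A^2\pi(A)+\sum_{|B|=m+1}\pi(B)\sum_{i,j\in B,\ i\neq j}v_iv_j.
\end{equation}

We claim that $\ell(v)=0$ implies $Q(v,v)\leq0$. For $k=1$ the last sum in \eqref{eq:Q} is empty, so let $k\geq2$. Put $w_i=(1-p_i)/p_i$ and $\xi_i=v_iw_i$, and let $\mathcal H$ be the Hessian form of $e_{m+1}$ at $w$. The last sum in \eqref{eq:Q} equals $\pi(\emptyset)\mathcal H(\xi,\xi)$. With $\mathbf 1=(1,\dots,1)$, we have $\mathcal H(\mathbf 1,\mathbf 1)>0$ and
\[
\mathcal H(\mathbf 1,\xi)=(n-m)\,\nabla e_m(w)\cdot\xi=(n-m)\,\ell(v)/\pi(\emptyset)=0.
\]
By Theorem~\ref{thm:ML}, $\mathcal H$ is negative semidefinite on the hyperplane orthogonal to $\nabla e_{m+1}(w)$. So it is not positive definite on any two-dimensional subspace. Thus $\mathcal H(\xi,\xi)\leq0$, which proves the claim.

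Next take the direction $v=p$ in \eqref{eq:D}. This gives $D_p\pi(A)=(n-|A|-\dE N)\pi(A)$. Since $k-1-\dE N=L-U$, it follows that
\[
Q(v,p)=(L-U)\,\ell(v)\ \text{ for all }v,\qquad\ell(p)=\dE\bigl[(N-\dE N)\mathbb{I}_{\{N\geq k\}}\bigr]=U+(L-U)\eta>0.
\]
Write $\lambda=\gamma p+v$ with $\ell(v)=0$. Then
\[
\frac{f_Y'(t)}{f_Y(t)^2}=\frac{\gamma^2(L-U)\ell(p)+Q(v,v)}{\gamma^2\ell(p)^2}\leq\frac{L-U}{\ell(p)}=\Psi_\eta(R(p)).
\]
If the $\lambda_i$ are equal, then $v=0$ and equality holds.
\end{proof}

It remains to maximize $R$. Let $R_{k,n}(\eta)$ be its value at the unique point with $p_1=\dots=p_n$ and $\Phi(p)=\eta$. The device of varying two parameters at a time is that of Hoeffding~\cite{Ho}.

\begin{lem}\label{lem:max}
If $p\in[0,1]^n$ and $\Phi(p)=\eta\in(0,1)$, then $R(p)\leq R_{k,n}(\eta)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:bound}, the value of $\kappa_{X_{k:n},1}$ at the $\eta$-quantile is $-(1-\eta)\Psi_\eta(R_{k,n}(\eta))$. Hence Proposition~\ref{prop:homog} and Lemma~\ref{lem:kappa} give
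\begin{equation}\label{eq:mono}
R_{k,n-1}(\eta)\leq R_{k,n}(\eta)\quad(k<n),\qquad R_{k-1,n-1}(\eta)\leq R_{k,n}(\eta)\quad(k>1).
\end{equation}
We use induction on $n$. For $k=1$ we have $R\equiv0$, so let $k\geq2$. Let $p$ maximize $R$ on the compact set $\{\Phi=\eta\}$, with maximum $R^*$. If all the $p_i$ are equal there is nothing to prove. If some $p_i$ is $0$ or $1$, deleting it leaves the problem for $(k,n-1)$ or $(k-1,n-1)$, respectively. The induction hypothesis and \eqref{eq:mono} then give the result.

So assume that $p\in(0,1)^n$ and $p_1\neq p_2$. Let $b=(b_0,b_1,b_2)$ be the law of the sum of the first two Bernoulli variables, and let $N'$ be the sum of the others. A probability vector $b$ is the law of a sum of two independent Bernoulli variables if and only if $b_1^2\geq4b_0b_2$. Here all the $b_j$ are positive and $b_1^2-4b_0b_2=(p_1-p_2)^2>0$. Put $\beta_0=\dP(N'=k-2)>0$ and $\beta_1=\dP(N'=k-1)$, and replace $b$ by
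\[
b+\varepsilon(-\beta_0,\ \beta_0+\beta_1,\ -\beta_1).
\]
This leaves $\Phi$ unchanged. The new vector is still such a law for $\varepsilon\in[-\varepsilon_0,\varepsilon_1]$, where $\varepsilon_0>0$ is small and $\varepsilon_1>0$ is the first value at which its first or last entry vanishes. On this interval $L-R^*U$ is affine in $\varepsilon$, nonpositive, and zero at $\varepsilon=0$. So it vanishes identically. At $\varepsilon_1$ we obtain a maximizer with a coordinate equal to $0$ or $1$, a case already treated.
\end{proof}

\begin{prop}\label{prop:base}
For every $1\leq k\leq n$, $X_{k:n}\lIFR{1}Y_{k:n}$.
\end{prop}
\begin{proof}
Write $X=X_{k:n}$ and $Y=Y_{k:n}$, and let $F_X(x)=F_Y(t)=\eta$. By Lemmas~\ref{lem:bound} and~\ref{lem:max},
\[
\kappa_{Y,1}(t)=-(1-\eta)\frac{f_Y'(t)}{f_Y(t)^2}\geq-(1-\eta)\Psi_\eta(R_{k,n}(\eta))=\kappa_{X,1}(x).
\]
The conclusion follows from Lemma~\ref{lem:kappa}.
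\end{proof}

\section{Iterated failure rate ordering of exponential systems}
For $k=1$, or when all the $\lambda_i$ are equal, the variables in \eqref{eq:defs} differ only by a scale factor. We first show that in every other case the ordering breaks down between $s=1$ and $s=2$.

\begin{prop}\label{prop:gap}
Let $2\leq k\leq n$ and $1<s<2$, and assume that the $\lambda_i$ are not all equal. Then $X=X_{k:n}$ and $Y=Y_{k:n}$ are not comparable in the $s$-{\rm IFRA} order.
\end{prop}
\begin{proof}
Put $\alpha=s-1$. By Proposition~\ref{prop:base}, or Theorem~\ref{thm:KX} when $k=n$, $c_1(x)/x$ is increasing.

\medskip\noindent\textit{Step 1. $c_1$ is not linear.}
Suppose that $Y\stackrel{d}{=}X/\gamma$. By inclusion and exclusion, the fastest decaying exponential in $\bF_Y$ has rate $e_1(\lambda)$ and coefficient $(-1)^{k-1}\binom{n-1}{k-1}\neq0$. Also $F_Y(t)\sim e_k(\lambda)t^k$ as $t\to0$. Hence $e_1(\lambda)=n\gamma$ and $e_k(\lambda)=\binom nk\gamma^k$. This is the equality case of Maclaurin's inequality, so the $\lambda_i$ would all be equal.

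\medskip\noindent\textit{Step 2. $c_s(x)/x$ is not increasing.}
The tails $\bT_{X,s}$ and $\bT_{Y,s}$ are finite sums of exponentials. Since $k\geq2$, both $f_X(t)$ and $f_Y(t)$ are $O(t)$ at the origin. Differentiating \eqref{eq:T} and integrating by parts, we find
\begin{equation}\label{eq:zero}
r_{Y,s}(0)=\alpha\,\frac{\dE Y^{\alpha-1}}{\dE Y^\alpha},\qquad\kappa_{Y,s}(0)=-\frac{1-\alpha}{\alpha}\cdot\frac{\dE Y^\alpha\,\dE Y^{\alpha-2}}{(\dE Y^{\alpha-1})^2},
\end{equation}
and likewise for $X$, all these moments being finite. In particular $c_s$ is smooth at $0$, and Lemma~\ref{lem:kappa} extends to $x=0$.

Rescale $Y$ so that $\dE Y^{\alpha-1}=\dE X^{\alpha-1}$. Then there is $x_0>0$ with $c_1(x)\leq x$ for $x\leq x_0$ and $c_1(x)\geq x$ for $x\geq x_0$. For $q\in\{\alpha,\alpha-2\}$, let
\[
\varphi_q(x)=x^q-\frac{q}{\alpha-1}\,x_0^{q-\alpha+1}x^{\alpha-1},\qquad\text{so that}\qquad\varphi_q'(x)=qx^{\alpha-2}\bigl(x^{q-\alpha+1}-x_0^{q-\alpha+1}\bigr).
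\]
For both values of $q$, $\varphi_q'(x)$ has the sign of $x-x_0$. So $\varphi_q(c_1(x))\geq\varphi_q(x)$, strictly whenever $c_1(x)\neq x$. Taking expectations and using Step~1, we get $\dE Y^q>\dE X^q$. By \eqref{eq:zero}, $\kappa_{Y,s}(0)<\kappa_{X,s}(0)$. Thus $c_s''(0)<0$, and $c_s(x)/x$ is strictly decreasing near the origin.

\medskip\noindent\textit{Step 3. $c_s(x)/x$ is not decreasing.}
This time rescale $Y$ so that the slowest decaying exponentials in $\bF_X$ and $\bF_Y$ have the same rate. Then $c_1(x)/x$ and $c_s(x)/x$ both tend to $1$ at infinity. Hence $c_1(x)\leq x$, and by Step~1 we have $\dE Y^\alpha<\dE X^\alpha$ and $\dE Y^{\alpha-1}>\dE X^{\alpha-1}$. By \eqref{eq:zero}, the limit of $c_s(x)/x$ at the origin is $r_{X,s}(0)/r_{Y,s}(0)<1$.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $2\leq k\leq n$, and let $X_{k:n}$ and $Y_{k:n}$ be as in \eqref{eq:defs}, with the $\lambda_i$ not all equal. For real $s\geq1$ the following are equivalent.
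\begin{enumerate}
\item[(i)] $X_{k:n}\lIFR{s}Y_{k:n}$.
\item[(ii)] $X_{k:n}\lIFRA{s}Y_{k:n}$.
\item[(iii)] $s=1$ or $s\geq2$.
\end{enumerate}
In particular, $X_{n:n}\lIFR{s}Y_{n:n}$ for every $n$ and every integer $s\geq1$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:gap}. For $s=1$, (i) is Proposition~\ref{prop:base}, or Theorem~\ref{thm:KX} when $k=n$. Dividing the tail of $X=X_{k:n}$ by its density gives
\[
\frac1{r_{X,1}(x)}=\frac1{m\binom n{k-1}}\sum_{j=0}^{k-1}\binom nj\Bigl(\frac1{e^x-1}\Bigr)^{k-1-j}.
\]
The function $1/(e^x-1)=\sum_{i\geq1}e^{-ix}$ is positive and convex, so $1/r_{X,1}$ is convex. Theorem~\ref{thm:hered} now gives (i) for every real $s\geq2$.
\end{proof}

The case $k=n=2$ with integer $s$ is the main theorem of \cite[Section~7]{AHO}. The same argument compares systems of different sizes.

\begin{cor}\label{cor:sizes}
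Let $1\leq k'\leq k$ and $0\leq n'-k'\leq n-k$, and let $s=1$ or $s\geq2$. Then $X_{k:n}\lIFR{s}Y_{k':n'}$ for all hazard rates $\lambda_1,\dots,\lambda_{n'}$. In particular,
\[
X_{n:n}\lIFR{s}X_{n-1:n-1}\lIFR{s}\cdots\lIFR{s}X_{1:1}.
\]
\end{cor}
\begin{proof}
Propositions~\ref{prop:homog} and~\ref{prop:base} give $X_{k:n}\lIFR{1}X_{k':n'}\lIFR{1}Y_{k':n'}$. Now apply Theorem~\ref{thm:hered}.
\end{proof}

\begin{rem}
For $s=1$, the chain of maxima in Corollary~\ref{cor:sizes} was obtained in \cite{AHO}. Proposition~\ref{prop:gap} shows that the bound $s\geq2$ in Theorem~\ref{thm:hered} cannot be lowered. It also shows that the monotonicity of the density cannot be dropped from Proposition~\ref{prop:frac}.
\end{rem}

\section{Heterogeneous parallel systems with two components}
Let $Z_\lambda$ be the maximum of two independent exponential variables with hazard rates $1$ and $\lambda\geq1$. Up to scale, every parallel system with two exponential components has this form. Its iterated tails are
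\[
\bT_{Z_\lambda,s}(x)=\frac1{M_\lambda(s-1)}\Bigl(e^{-x}+\frac{e^{-\lambda x}}{\lambda^{s-1}}-\frac{e^{-(\lambda+1)x}}{(\lambda+1)^{s-1}}\Bigr),\qquad M_\lambda(j)=1+\frac1{\lambda^j}-\frac1{(\lambda+1)^j}.
\]
The iterated version of the conjecture of Kochar and Xu predicts $Z_\lambda\lIFR{s}Z_\theta$ whenever $\lambda<\theta$. For integer $s$ this is true when $\lambda=1$. The next result shows that it fails for every $\lambda>1$ and every integer $s$, and that the opposite ordering eventually holds. The case $s=1$ is due to \cite{AHO2}. The proof counts zeros, in the spirit of \cite{AHO}.

\begin{thm}
Let $\lambda,\theta>1$ be distinct, let $s\geq1$ be an integer, and put $\rho_j=M_\theta(j)/M_\lambda(j)$. Then $Z_\lambda\lIFR{s}Z_\theta$ if and only if
\begin{equation}\label{eq:cond}
\theta<\lambda,\qquad s\geq4,\qquad\rho_{s-1}<\rho_{s-2},\qquad\rho_{s-2}^2\leq\rho_{s-1}\rho_{s-3}.
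\end{equation}
Given $\theta<\lambda$, these conditions hold for all sufficiently large $s$.
\end{thm}
\begin{proof}
The ordering means that $d=\bT_{Z_\lambda,s}^{-1}\circ\bT_{Z_\theta,s}$ is concave. For $s\geq2$, $d$ is analytic in a neighbourhood of $[0,\infty)$ and $d'(0)=\rho_{s-2}/\rho_{s-1}$. Also $\kappa_{Z_\lambda,s}(0)=M_\lambda(s-1)M_\lambda(s-3)/M_\lambda(s-2)^2$. So, for $s\geq3$, the last two conditions in \eqref{eq:cond} say that $d'(0)>1$ and $d''(0)\leq0$. If $\theta<\lambda$, then $\log\rho_j\sim\theta^{-j}$ as $j\to\infty$, which proves the final assertion.

\medskip\noindent\textit{Step 1. Necessity.}
Let $d$ be concave. At infinity $d(y)-y$ has a finite limit, and
\[
r_{Z_\lambda,s}(x)-1\sim(\lambda-1)\lambda^{1-s}e^{-(\lambda-1)x}.
\]
Hence $d'(y)=r_{Z_\theta,s}(y)/r_{Z_\lambda,s}(d(y))$ tends to $1$, and $d'(y)-1$ eventually has the sign of $\lambda-\theta$. As $d'$ is decreasing, we must have $\theta<\lambda$ and $d'(0^+)>1$.

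For $s=1$, $F_{Z_\lambda}(x)\sim\lambda x^2$ at the origin gives $d'(0^+)=\sqrt{\theta/\lambda}<1$, so this value is excluded. Next, $\rho_0=1$, and $\rho_1>1$ because $M_\lambda(1)=1+1/(\lambda^2+\lambda)$. This excludes $s=2$. For $s\geq3$, concavity gives the last two conditions in \eqref{eq:cond}. When $s=3$ they read $\rho_1^2\leq\rho_2<\rho_1$, which is impossible.

\medskip\noindent\textit{Step 2. A bound on the number of zeros.}
From now on assume \eqref{eq:cond}. For $a\geq1$ and $b\geq0$, regard
\[
V(y)=\bT_{Z_\theta,s}(y)-\bT_{Z_\lambda,s}(ay+b)
\]
as a sum of exponentials on the whole real line, and let $\sigma$ be the number of sign changes of its coefficients. On $[0,\infty)$, $V$ has the same sign and the same zeros, with multiplicities, as $ay+b-d(y)$.

The coefficients of $W=(-1)^sV^{(s)}$ have the same signs as those of $V$. The largest rate, $a(\lambda+1)$, has a positive coefficient, so $W(-\infty)=+\infty$. On the other hand, $W(0)=-a^sf_{Z_\lambda}(b)/M_\lambda(s-1)\leq0$. So $W$ has a zero in $(-\infty,0]$ and, by Theorem~\ref{thm:zeros}, at most $\sigma-1$ positive zeros. Since $V$ and all its derivatives vanish at $+\infty$, Rolle's theorem gives the same bound for each of $V,V',\dots,V^{(s)}$.

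\medskip\noindent\textit{Step 3. $d'>1$ on $[0,\infty)$.}
Otherwise, let $y_1>0$ be the first point where $d'=1$. Take $a=1$ and $b=d(y_1)-y_1>0$. Then $V(0)>0$, and $V$ has a multiple zero at $y_1$. The coefficient of $e^{-y}$ is followed, in order of increasing rates, by the sign pattern ``$+,-,+$''. If that first coefficient is nonnegative, then $\sigma=2$, contradicting Step~2. If it is negative, then $\sigma=3$ and $V$ is eventually negative. The number of positive zeros of $V$ is then odd, hence at least three. This again contradicts Step~2.

\medskip\noindent\textit{Step 4. $d$ is concave.}
Otherwise, let $y_0=\inf\{y\geq0:d''(y)>0\}$. Since $d''(0)\leq0$, we have $d''(y_0)=0$. By analyticity, $d''>0$ just to the right of $y_0$. Let $ay+b$ be the tangent to $d$ at $y_0$. Then $a>1$ by Step~3, and $b\geq0$ because $d$ is concave on $[0,y_0]$.

We have $V(y_0)=V'(y_0)=V''(y_0)=0$. Moreover, $V$ is negative just to the right of $y_0$ and positive for large $y$, so it has a zero in $(y_0,\infty)$. By Rolle's theorem, $V'$, $V''$ and $V'''$ have at least two, three and four zeros in $(y_0,\infty)$, respectively. However, only the rates $1$, $\theta$ and $a(\lambda+1)$ can carry positive coefficients, and the first and last of these are the extreme rates. So $\sigma\leq4$, contradicting Step~2.
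\end{proof}

\begin{rem}
The value $s=4$ does occur. For $\theta=3$ and $\lambda\to\infty$, $(\rho_1,\rho_2,\rho_3)$ tends to $(\frac{13}{12},\frac{151}{144},\frac{1765}{1728})$, which satisfies the last two inequalities in \eqref{eq:cond} strictly. Hence $Z_\lambda\lIFR{4}Z_3$ for all large $\lambda$, although the two systems are not comparable in the $s$-IFR order for $s=1,2,3$.
\end{rem}

\end{document}
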